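\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[A Sharp Bound for the Bott Index]{A Sharp Bound for the Bott Index \linebreak on Classical Flag Varieties}
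\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda$ be a regular dominant weight of $\SL_n$. We show that subtracting $k$ distinct non-simple positive roots from $\lambda$ can produce a weight of Bott index greater than $k$, which answers a question of Ghosh and Saha in the negative. The supremum of the ratio of the index to $k$ is exactly $4/3$. The upper bound comes from a sharp estimate for all classical groups, which also yields a Dolbeault vanishing theorem on regular semisimple Hessenberg varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Let $X=G/B$ be the flag variety of a simple complex group, and let $\LL(\mu)$ be the line bundle attached to a weight $\mu$. By \emph{Bott's theorem} \cite{Bott}, this bundle has no cohomology if $\mu$ is \emph{singular}, that is, if $\langle\mu+\rho,\beta^\vee\rangle=0$ for some root $\beta$. Otherwise it has cohomology in exactly one degree, the \emph{index}
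\begin{align*}
\ind(\mu):=\#\big\{\beta>0 \ \big|\ \langle\mu+\rho,\beta^\vee\rangle<0\big\}.
\end{align*}
The bundle $\Omega_X^k\otimes\LL(\lambda)$ is filtered by line bundles of the form $\LL(\lambda-\beta_1-\ldots-\beta_k)$, where the $\beta_j$ are positive roots. The same holds for the terms of the Koszul complex of a Hessenberg variety, twisted by $\LL(\lambda)$. It is therefore natural to ask how large an index can be created by subtracting $k$ roots from a dominant weight. The known vanishing theorems suggest the answer $k$. Indeed, Broer \cite{Broer} proved that $H^q(X,\Omega_X^k\otimes\LL(\lambda))=0$ for $q>k$ and dominant $\lambda$, see also \cite{Brion}. Likewise, Abe--Fujita--Zeng \cite{AFZ} proved that the structure sheaf of a regular Hessenberg variety has no higher cohomology.

In recent work, Ghosh--Saha \cite[Theorem 4.6]{GS} obtained a vanishing theorem for line bundles on a special class of regular semisimple Hessenberg varieties of type $A$. They point out that the restriction to this class enters their proof only through an index estimate, and they raise the following problem \cite[Section 4.4]{GS}:

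\begin{question}
Let $\lambda$ be a regular dominant weight of $\SL_n$ and let $\beta_1,\ldots,\beta_k$ be distinct non-simple positive roots, where $k\geq 1$. Must $\lambda-\sum_j\beta_j$ be singular or of index less than $k$?
\end{question}

They also observe that the analogous statement fails in type $G_2$. Our first result settles the question and determines the correct constant.

\begin{mainthm}\label{thm:A}
The answer to the Question is negative. More precisely:
\begin{itemize}
\item[(1)] There are $36$ distinct non-simple positive roots $\beta_j$ of $\SL_{25}$ such that $\rho-\sum_j\beta_j$ is non-singular of index $36$.
\item[(2)] For every integer $a\geq 1$ we have
\begin{align*}
\sup\ \frac{\ind(\lambda-\beta_1-\ldots-\beta_k)}{k}=\frac{4}{a+2}.
\end{align*}
Here the supremum runs over all $n$, all weights $\lambda$ of $\SL_n$ with $\lambda-a\rho$ dominant, and all non-empty sets of non-simple positive roots for which $\lambda-\sum_j\beta_j$ is non-singular. It is not attained, and it is unchanged if one allows only $\lambda=a\rho$.
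\end{itemize}
\end{mainthm}

Thus for $\lambda=\rho$ the index can exceed $ck$ for any given $c<4/3$. On the other hand, the proposed inequality does hold whenever $\lambda-2\rho$ is dominant. In that range we obtain a vanishing theorem for all regular semisimple Hessenberg varieties of classical type, and for forms of every degree:

\begin{maincor}\label{cor:B}
Let $G$ be of classical type and let $Y\subseteq X$ be a regular semisimple Hessenberg variety. Let $a\geq 2$ be an integer and let $\lambda$ be a weight such that $\lambda-a\rho$ is dominant. Then
\begin{align*}
H^q\big(Y,\Omega_Y^p\otimes\LL(\lambda)\big)=0\qquad\text{for all } q>\frac{4p}{a+2}.
\end{align*}
In type $A$ the same holds for all $q>\max\{0,\frac{4p}{a+2}-1\}$. If $G$ is of type $A$, or if $a\geq 3$, then the restriction map $H^0(X,\LL(\lambda))\to H^0(Y,\LL(\lambda))$ is surjective.
\end{maincor}

For $a=2$ this is Broer's range $q>p$, now on $Y$. For $a\geq 3$ the range is larger than Broer's, even when $Y=X$. The upper bound in Theorem \ref{thm:A} and Corollary \ref{cor:B} both follow from the next estimate, in which the roots need not be distinct, positive or non-simple.

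\begin{mainthm}[Index Estimate]\label{thm:C}
Let $G$ be of classical type, let $a\geq 0$ be an integer and let $\lambda$ be a weight such that $\lambda-a\rho$ is dominant. Let $\beta_1,\ldots,\beta_k$ be any roots such that $\mu=\lambda-\sum_j\beta_j$ is non-singular. Then
\begin{align*}
\ind(\mu)\leq\frac{4k}{a+2}.
\end{align*}
If $G$ is of type $A$ and $\ind(\mu)>0$, then $\ind(\mu)\leq\frac{4k}{a+2}-1$.
\end{mainthm}

Three comments are in order. First, the bound is independent of the rank, but it is specific to the classical groups. It fails in type $E_8$, see Example \ref{ex:E8}.

Second, by Example \ref{ex:blocks} the graded bundle associated with $\Omega_X^k\otimes\LL(\rho)$ can have cohomology in a degree greater than $k$. So already in type $A$, Broer's theorem depends on cancellation between different graded pieces.

Third, because of such cancellation, our examples do not show that an ample line bundle on a Hessenberg variety has higher cohomology. They show that this cannot be excluded one graded piece at a time. We make no claim about the conclusion of Corollary \ref{cor:B} for $a\leq 1$.

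\subsection{Outline of the argument for Theorems A and C}

In standard coordinates, the entries of $\lambda+\rho$ are at least $a+1$ apart and the entries of $\mu+\rho$ are at least $1$ apart. The $\ell^1$-distance between the two vectors is at most $2k$. The task is therefore to bound a number of inversions by a total displacement.

For permutations of equally spaced points, such a bound is the classical inequality of Diaconis--Graham \cite{DG}; see \cite{PT} and \cite{BBNW} for related statistics on Coxeter groups. In Section \ref{sec:inversions} we extend this inequality to signed sequences with two different spacings. The proof deletes one or two well-chosen coordinates at a time.

The bound is nearly attained by reversing a block of coordinates while compressing it. A single block does not contain enough distinct roots for this. However, a root may join two different blocks. If many blocks are placed in a row, then distinctness costs only a number of extra roots which does not depend on the number of blocks.

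\subsection{Conventions}

All varieties are complex. The group $G$ is simple and simply connected, $T\subseteq B$ are a maximal torus and a Borel subgroup, and $\mathfrak t\subseteq\mathfrak b\subseteq\mathfrak g$ are the Lie algebras. The roots of $\mathfrak b$ are the positive ones, and $\rho$ is half their sum. Weights are integral, so $\lambda$ is regular dominant if and only if $\lambda-\rho$ is dominant. We use the coordinates for root systems given in the plates of \cite{Bourbaki}.

Signs are chosen so that $\LL(\lambda)$ is globally generated for dominant $\lambda$. Then $\Omega^1_X$ has a filtration by subbundles whose quotients are the $\LL(-\beta)$ with $\beta>0$.


\section{Reduction of Corollary B to the Index Estimate}
\label{sec:reduction}

\noindent
Here we explain how a bound on indices turns into a vanishing theorem. Let $H\subseteq\mathfrak g$ be a $B$-stable subspace containing $\mathfrak b$, and let $\sigma\in\mathfrak t$ be regular. Then $\sigma$ defines a section of the homogeneous bundle $\EE:=G\times^B(\mathfrak g/H)$. Its zero locus
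\begin{align*}
Y=\big\{gB\in X\ \big|\ \Ad(g^{-1})\sigma\in H\big\}
\end{align*}
is by definition a \emph{regular semisimple Hessenberg variety}. The following fact goes back to De Mari--Procesi--Shayman \cite{DPS}, and we recall the short argument.

\begin{lemma}\label{lem:transversal}
The section of $\EE$ defined by $\sigma$ is transversal to the zero section. In particular, $Y$ is smooth with conormal bundle $\EE^*|_Y$.
\end{lemma}

\begin{proof}
The points of $Y$ at which transversality fails form a closed $T$-stable set. If this set were non-empty, it would contain a $T$-fixed point $wB$. Up to sign, the derivative of the section at $wB$ is the map $\mathfrak g/\mathfrak b\to\mathfrak g/H$ induced by the bracket with $w^{-1}\sigma$. As $w^{-1}\sigma\in\mathfrak t$ is regular, this bracket is invertible on $\mathfrak g/\mathfrak b$. Hence the derivative is surjective, a contradiction.
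\end{proof}

The next criterion is the usual combination of Bott's theorem with the Koszul resolution.

\begin{proposition}\label{prop:criterion}
Let $\lambda$ be a weight and let $0\leq c\leq 1$ and $d\geq 0$ be real numbers. Suppose that for all $k\geq 0$ and all positive roots $\beta_1,\ldots,\beta_k$, with repetitions allowed, the weight $\lambda-\sum_j\beta_j$ is singular or of index at most $\max\{0,ck-d\}$. Then:
\begin{itemize}
\item[(1)] $H^q(Y,\Omega_Y^p\otimes\LL(\lambda))=0$ for all $q>\max\{0,cp-d\}$.
\item[(2)] If $c<1$ or $d>0$, then $H^0(X,\LL(\lambda))\to H^0(Y,\LL(\lambda))$ is surjective.
\end{itemize}
\end{proposition}

\begin{proof}
We will use the following standard fact: if $0\to\FF_m\to\ldots\to\FF_0\to\FF\to 0$ is an exact sequence of sheaves and $H^{q+i}(\FF_i)=0$ for all $i$, then $H^q(\FF)=0$.

The homogeneous subbundle $\EE^*\subseteq\Omega_X^1$ is filtered by line bundles $\LL(-\beta)$ with $\beta>0$. For $i\geq 0$ and $0\leq j\leq p$, the bundle
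\begin{align*}
\FF_{i,j}:={\textstyle\bigwedge^i}\EE^*\otimes\Sym^j\EE^*\otimes\Omega_X^{p-j}\otimes\LL(\lambda)
\end{align*}
is therefore filtered by line bundles $\LL(\lambda-\beta_1-\ldots-\beta_{p+i})$. By Bott's theorem and our hypothesis,
\begin{align}
H^{\ell}(X,\FF_{i,j})=0\qquad\text{for all }\ell>\max\{0,\,c(p+i)-d\}.\label{eq:pieces}
\end{align}

By Lemma \ref{lem:transversal}, the Koszul complex $\bigwedge^\bullet\EE^*$ resolves $\mathcal O_Y$, and the $p$-th exterior power of the conormal sequence is an exact sequence
\begin{align*}
0\to\Sym^p\EE^*|_Y\to\ldots\to\big(\EE^*\otimes\Omega_X^{p-1}\big)|_Y\to\Omega_X^p|_Y\to\Omega_Y^p\to 0.
\end{align*}
Hence (1) follows once $H^{q+i+j}(X,\FF_{i,j})=0$ for all $i$ and $j$. This holds by \eqref{eq:pieces}, because $q+i+j>0$ and
\begin{align*}
q+i+j>cp-d+i\geq c(p+i)-d.
\end{align*}

For (2), the ideal sheaf $\mathcal I_Y$ is resolved by the bundles $\bigwedge^i\EE^*$ with $i\geq 1$. For these $i$ we have $i>\max\{0,ci-d\}$. So \eqref{eq:pieces} with $p=0$ gives $H^i(X,\bigwedge^i\EE^*\otimes\LL(\lambda))=0$. It follows that $H^1(X,\mathcal I_Y\otimes\LL(\lambda))=0$, which proves (2).
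\end{proof}


\section{Inversions of Separated Sequences}
\label{sec:inversions}

\noindent
This section contains the combinatorial core of Theorem \ref{thm:C}. We fix a real number $g\geq 1$ and a number $\varepsilon\in\{0,\frac12\}$. The value $\varepsilon=0$ will serve for the types $A$ and $D$, and the value $\varepsilon=\frac12$ for the types $B$ and $C$.

\begin{definition}\label{def:separated}
A pair $(x,y)$ of vectors in $\R^n$ is called \emph{separated} if
\begin{itemize}
\item[(1)] $\big||x_i|-|x_j|\big|\geq 1$ for all $i\neq j$, and $|x_i|\geq\varepsilon$ for all $i$;
\item[(2)] $y_i-y_{i+1}\geq g$ for all $i<n$, and $y_i\geq\varepsilon g$ for all $i$.
\end{itemize}
The number of \emph{inversions} of $x$ is
\begin{align*}
\inv(x):=\#\{i<j\mid x_i-x_j<0\}+\#\{i<j\mid x_i+x_j<0\}+2\varepsilon\cdot\#\{i\mid x_i<0\}.
\end{align*}
\end{definition}

\begin{theorem}\label{thm:inversions}
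Every separated pair $(x,y)$ satisfies
\begin{align*}
\sum_{i=1}^n|y_i-x_i|\ \geq\ \frac{g+1}{2}\cdot\inv(x).
\end{align*}
If all $x_i$ are non-negative and $\inv(x)>0$, then $\inv(x)$ may be replaced by $\inv(x)+1$ on the right-hand side.
\end{theorem}

Deleting the same coordinates from $x$ and from $y$ turns a separated pair into a separated pair. For $S\subseteq\{1,\ldots,n\}$, let $N(S)$ be the amount by which $\inv(x)$ drops when the coordinates in $S$ are deleted. The theorem will follow by induction from the next lemma.

\begin{lemma}\label{lem:deletion}
Let $(x,y)$ be a separated pair with $n\geq 1$. Then there is a set $S$ with one or two elements such that
\begin{align}
\sum_{i\in S}|y_i-x_i|\ \geq\ \frac{g+1}{2}\cdot\big(N(S)+|S|-1\big).\label{eq:deletion}
\end{align}
If $x_1\geq 0$, then $S$ can be chosen so that in addition $|S|=2$ or $N(S)=0$.
\end{lemma}

\begin{proof}
We start with three observations. First, condition (2) gives
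\begin{align}
y_i\geq g(n-i+\varepsilon)\qquad\text{for all }i.\label{eq:y}
\end{align}
Second, since $g\geq 1$,
\begin{align}
gu+v\geq\frac{g+1}{2}(u+v)\qquad\text{whenever }u\geq v.\label{eq:mean}
\end{align}
Third, a pair of indices $i<l$ contributes to $\inv(x)$ the amount
\begin{align}
\iota(i,l)=\begin{cases}
1&\text{if }|x_l|>|x_i|,\\
0&\text{if }|x_l|<|x_i|\text{ and }x_i>0,\\
2&\text{if }|x_l|<|x_i|\text{ and }x_i<0.
\end{cases}\label{eq:iota}
\end{align}
We now go through four cases, which together are exhaustive.

\smallskip
\emph{Case 1: $x_1<0$.} Take $S=\{1\}$, and let $s\leq n-1$ be the number of indices $l$ with $|x_l|<|x_1|$. Put $u=n-1+\varepsilon$ and $v=s+\varepsilon$, so that $u\geq v$. By \eqref{eq:iota},
\begin{align*}
N(S)=(n-1)+s+2\varepsilon=u+v.
\end{align*}
Condition (1) gives $|x_1|\geq v$. Together with \eqref{eq:y} this yields $|y_1-x_1|=y_1+|x_1|\geq gu+v$. Now \eqref{eq:deletion} follows from \eqref{eq:mean}.

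\smallskip
\emph{Case 2: $x_1\geq 0$ and $|x_l|<x_1$ for all $l>1$.} Take $S=\{1\}$. Then $N(S)=0$, and the right-hand side of \eqref{eq:deletion} is zero.

\smallskip
In the two remaining cases we will take $S=\{1,j\}$, where $j$ satisfies
\begin{align}
|x_j|>x_1\geq 0\qquad\text{and}\qquad x_l\geq -x_1\ \text{ for all }1<l<j.\label{eq:choice}
\end{align}
Call an index $l$ \emph{intermediate} if $x_1<|x_l|<|x_j|$. Let $s$ be the number of intermediate indices and put $v=s+1$. By condition (1),
\begin{align}
|x_j|-x_1\geq v.\label{eq:gap}
\end{align}
We have $\iota(1,j)=1$. For $1<l<j$, it follows from \eqref{eq:choice} that either $|x_l|<x_1$ or $x_l>x_1$. Hence \eqref{eq:iota} gives
\begin{align}
\iota(1,l)+\iota(l,j)=\begin{cases}2&\text{if $l$ is intermediate},\\ 1&\text{otherwise},\end{cases}\qquad 1<l<j.\label{eq:middle}
\end{align}

\smallskip
\emph{Case 3: $x_1\geq 0$ and $x_j<-x_1$ for some $j$.} Choose the smallest such $j$, so that \eqref{eq:choice} holds. For $l>j$, formula \eqref{eq:iota} shows that $\iota(1,l)+\iota(j,l)$ equals $3$ if $l$ is intermediate and equals $2$ otherwise. The sign of $x_j$ contributes a further $2\varepsilon$. Combining this with \eqref{eq:middle} we find
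\begin{align*}
N(S)=1+(j-2)+2(n-j)+s+2\varepsilon=u+v-1,\qquad u:=2n-j-1+2\varepsilon.
\end{align*}
Here $v\leq n-1\leq u$. Moreover, by \eqref{eq:y} and \eqref{eq:gap},
\begin{align*}
|y_1-x_1|+|y_j-x_j|\geq(y_1+y_j)+\big(|x_j|-x_1\big)\geq gu+v.
\end{align*}
So \eqref{eq:deletion} follows from \eqref{eq:mean}.

\smallskip
\emph{Case 4: $x_1\geq 0$, $x_l\geq -x_1$ for all $l$, and $x_j>x_1$ for some $j$.} Choose the largest such $j$. Again \eqref{eq:choice} holds. For $l>j$ we have $|x_l|<x_1<x_j$, so $l$ is not intermediate and $\iota(1,l)=\iota(j,l)=0$. Hence $s\leq j-2$, and \eqref{eq:middle} gives
\begin{align*}
N(S)=1+(j-2)+s=u+v-1,\qquad u:=j-1\geq v.
\end{align*}
By condition (2) and \eqref{eq:gap},
\begin{align*}
|y_1-x_1|+|y_j-x_j|\geq(y_1-y_j)+(x_j-x_1)\geq gu+v.
\end{align*}
Once more \eqref{eq:deletion} follows from \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inversions}]
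Delete the set $S$ provided by Lemma \ref{lem:deletion}, and repeat with the remaining separated pair until no coordinate is left. The numbers $N(S)$ add up to $\inv(x)$. If $t$ of the deleted sets have two elements, then summing \eqref{eq:deletion} gives
\begin{align*}
\sum_{i=1}^n|y_i-x_i|\geq\frac{g+1}{2}\big(\inv(x)+t\big).
\end{align*}
This proves the first assertion. Now suppose that all $x_i$ are non-negative. Then we may arrange that $N(S)=0$ for each deleted set with one element. So $\inv(x)>0$ forces $t\geq 1$.
\end{proof}

We close the section with examples which show that the estimate cannot be improved. In type $A$ we represent weights by vectors in $\Z^n$, and we represent $\rho$ by $(-1,-2,\ldots,-n)$. The non-simple positive roots are the $e_i-e_j$ with $j\geq i+2$. A weight $\mu$ is non-singular if and only if $x=\mu+\rho$ has distinct entries, and then $\ind(\mu)=\#\{i<j\mid x_i<x_j\}$.

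\begin{example}\label{ex:25}
Let $n=25$, and consider the roots $e_i-e_j$ listed in the following table.
\begin{center}
\begin{tabular}{r|l}
$i$ & $j$\\ \hline
$1$ & $6,\ 18,\ 23$\\
$3$ & $6,\ 10,\ 15,\ 19,\ 22,\ 25$\\
$4$ & $6,\ 14,\ 15$\\
$7$ & $10,\ 14,\ 15,\ 19,\ 23,\ 25$\\
$8$ & $10,\ 15,\ 19$\\
$11$ & $14,\ 15,\ 18,\ 19,\ 22,\ 23$\\
$12$ & $15,\ 19,\ 23$\\
$16$ & $18,\ 19,\ 23$\\
$20$ & $22,\ 23,\ 25$
\end{tabular}
\end{center}
These are $36$ distinct non-simple positive roots. In the right column, each of $6,10,14,18,22,25$ occurs three times and each of $15,19,23$ occurs six times. Their sum is thus
\begin{align*}
\gamma=(&3,0\mid 6,3,0,-3\mid 6,3,0,-3\mid 6,3,0,-3,-6\mid\\
&3,0,-3,-6\mid 3,0,-3,-6\mid 0,-3).
\end{align*}
For $\mu=\rho-\gamma$, the $i$-th entry of $\mu+\rho$ is $-(2i+\gamma_i)$. Explicitly,
\begin{align*}
\mu+\rho=-(&5,4\mid 12,11,10,9\mid 20,19,18,17\mid 28,27,26,25,24\mid\\
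&35,34,33,32\mid 43,42,41,40\mid 48,47).
\end{align*}
The entries are distinct, and two of them are inverted exactly when they lie in the same block. Hence $\mu$ is non-singular and
\begin{align*}
\ind(\mu)=1+6+6+10+6+6+1=36.
\end{align*}
\end{example}

\begin{example}\label{ex:blocks}
Fix integers $a\geq 1$ and $r\geq 1$. Put
\begin{align*}
b_w:=(a+2)w\quad(1\leq w\leq r),\qquad h:=\sum_{w=1}^r\binom{b_w}{2}.
\end{align*}
For an integer $m\geq b_r$ let $n=2h+m(2r+1)$. Call the first $h$ indices \emph{left} and the last $h$ indices \emph{right}. Divide the other indices into $m$ consecutive blocks of length $2r+1$, and label those of the $s$-th block in increasing order by $[s,-r],\ldots,[s,r]$.

Consider all triples of integers $(w,s,t)$ such that $1\leq w\leq r$, $s\leq t<s+b_w$, and at least one of $s,t$ lies in $\{1,\ldots,m\}$. Exactly $h$ of them have $s<1$, and we match these bijectively with the left indices. Exactly $h$ others have $t>m$, and we match these bijectively with the right indices. To each triple we attach the root $e_i-e_j$, where
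\begin{align*}
i=\begin{cases}[s,-w]&\text{if }s\geq 1,\\ \text{its left index}&\text{if }s<1,\end{cases}
\qquad
j=\begin{cases}[t,w]&\text{if }t\leq m,\\ \text{its right index}&\text{if }t>m.\end{cases}
\end{align*}
The pair $(i,j)$ determines the triple, so these roots are distinct. In each case $i<j$ and the centre of some block lies strictly between $i$ and $j$, so they are positive and non-simple. Their number is
\begin{align*}
k=m\sum_{w=1}^r b_w+h=\frac{m(a+2)r(r+1)}{2}+h.
\end{align*}

Let $\mu$ be $a\rho$ minus the sum of these roots. Write $x=\mu+\rho$ and $y=(a+1)\rho$. Then $x_i=y_i-1$ for left indices and $x_i=y_i+1$ for right indices. The index $[s,-w]$ occurs $b_w$ times as $i$, and the index $[s,w]$ occurs $b_w$ times as $j$. Consequently,
\begin{align*}
x_{[s,z]}=y_{[s,z]}+(a+2)z=y_{[s,0]}+z,\qquad -r\leq z\leq r.
\end{align*}
The values of $y$ at the centres of consecutive blocks differ by $(a+1)(2r+1)>2r$. The value of $x$ at the last left index exceeds $y_{[1,0]}$ by $(a+1)(r+1)-1>r$. In the same way, its value at the first right index is less than $y_{[m,0]}-r$. Hence $x$ has distinct entries, and two of them are inverted exactly when they lie in the same block. Therefore
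\begin{align}
\ind(\mu)=mr(2r+1),\qquad\lim_{m\to\infty}\frac{\ind(\mu)}{k}=\frac{4}{a+2}\cdot\frac{2r+1}{2r+2}.\label{eq:ratio}
\end{align}
For instance, $a=1$ and $r=2$ give $n=5m+36$, $k=9m+18$ and $\ind(\mu)=10m$. So $\ind(\mu)>k$ for all $m\geq 19$.

The same example works in the types $B_n$, $C_n$ and $D_n$. Add a large positive integer to all entries of $x$ and $y$, and take $\lambda=y-\rho$, where $\rho$ now refers to the new root system. Then $\lambda-a\rho$ is dominant, and the positive roots other than the $e_i-e_j$ do not contribute to the index. Thus, for $a\geq 1$, the constant $4/(a+2)$ is optimal in each of the four classical series.
\end{example}

\begin{example}\label{ex:E8}
Suppose that $\rho$ is a sum of $\kappa$ roots. Then $\mu=-2\rho$ is obtained from $\lambda=a\rho$ by subtracting $k=(a+2)\kappa$ roots. Here $4k/(a+2)=4\kappa$, and $\ind(\mu)$ is the number of positive roots.
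\begin{itemize}
\item[(1)] In type $A_2$ the weight $\rho$ is a root and $\ind(\mu)=3$. So the second bound in Theorem \ref{thm:C} is attained.
\item[(2)] In type $D_4$ we have $\rho=2(e_1+e_2)+(e_1+e_3)$ and $\ind(\mu)=12$. So the first bound is attained, and the second one does not extend to type $D$.
\item[(3)] In type $E_8$ we have
\begin{align*}
\rho=(0,1,2,3,4,5,6,23)=(e_8+e_1)+(e_8-e_1)+\sum_{i=2}^7(i-1)(e_8+e_i).
\end{align*}
Thus we may take $\kappa=23$, whereas $\ind(\mu)=120>92$. So Theorem \ref{thm:C} fails in type $E_8$.
\end{itemize}
\end{example}


\section{Proofs of the main statements}

\subsection{Proof of Theorem C}

Put $g=a+1$, and write $x=\mu+\rho$ and $y=\lambda+\rho$ in standard coordinates. By assumption, $\langle y,\alpha^\vee\rangle\geq g$ for every simple root $\alpha$, and $\langle x,\beta^\vee\rangle$ is a non-zero integer for every root $\beta$. We check type by type that, after a normalisation, the pair $(x,y)$ is separated and $\inv(x)=\ind(\mu)$.

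In type $A_{n-1}$ take $\varepsilon=0$. Represent $y$ by a vector in $\Z^n$ and let $x=y-\sum_j\beta_j$. After adding a large multiple of $(1,\ldots,1)$ to both vectors, all their entries are positive. The entries of $x$ are distinct integers and $y_i-y_{i+1}\geq g$, so the pair is separated. Only the first term in the definition of $\inv(x)$ can be non-zero, and it equals $\ind(\mu)$.

In the other three types the $e_i\pm e_j$ with $i<j$ are positive roots. So the numbers $x_i\pm x_j$ are non-zero integers, which gives $\big||x_i|-|x_j|\big|\geq 1$. The $e_i-e_{i+1}$ are simple, which gives $y_i-y_{i+1}\geq g$.

In the types $B_n$ and $C_n$ take $\varepsilon=\frac12$. The remaining positive roots have the coroots $2e_i$ in type $B_n$ and $e_i$ in type $C_n$, and the one with $i=n$ is simple. In both cases we get $|x_i|\geq\frac12$ and $y_n\geq\frac g2$. These roots contribute $\#\{i\mid x_i<0\}$ to the index, as required.

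In type $D_n$ take $\varepsilon=0$. There are no further positive roots. Changing the sign of the last coordinate is an automorphism of the root system which permutes the simple roots. Applying it to all our data if necessary, we may assume that $y_n\geq 0$. Then the pair is separated and $\inv(x)=\ind(\mu)$.

In all four types each root has $\ell^1$-norm at most $2$. Theorem \ref{thm:inversions} therefore gives
\begin{align*}
2k\geq\sum_{i=1}^n|y_i-x_i|\geq\frac{a+2}{2}\cdot\ind(\mu).
\end{align*}
In type $A$ all $x_i$ are positive. So if $\ind(\mu)>0$, we may replace $\ind(\mu)$ by $\ind(\mu)+1$ in this inequality. Both bounds follow.\hfill$\square$

\subsection{Proof of Theorem A}

Item (1) is Example \ref{ex:25}. By the type $A$ case of Theorem \ref{thm:C}, every ratio occurring in item (2) is strictly smaller than $4/(a+2)$. Conversely, letting $r\to\infty$ in \eqref{eq:ratio} shows that the ratios with $\lambda=a\rho$ come arbitrarily close to this number.\hfill$\square$

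\subsection{Proof of Corollary B}

Put $c=4/(a+2)$. Then $c\leq 1$ because $a\geq 2$, and $c<1$ if $a\geq 3$. By Theorem \ref{thm:C}, the hypothesis of Proposition \ref{prop:criterion} holds with $d=0$ in every classical type, and with $d=1$ in type $A$. Item (1) of that proposition gives the two vanishing statements, and item (2) gives the surjectivity.\hfill$\square$

\end{document}
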